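# The degree of the SU(3) Toda system by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the formula of Lee, Li, Wei, Yang and Zhang for the Leray–Schauder degree of the regular SU(3) Toda system on a closed surface. The proof includes the a priori bound and quotes no theorem about Liouville or Toda equations. Its tools are Jensen's inequality, integration by parts, a Morse function and the fixed point index. Combined with a known quantization theorem, the same argument gives the degree of the SU(ℓ+1) system for every ℓ.

## 1. Introduction

Let $(M,g)$ be a closed connected surface of area one and Euler characteristic $\chi$. Let $h_1,h_2$ be smooth positive functions, and let $A=(a_{ij})=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}$. The regular SU(3) Toda system is
$$
-\Delta u_i=\sum_j a_{ij}\rho_j\Big(\frac{h_je^{u_j}}{\int h_je^{u_j}}-1\Big),\qquad \int u_i=0,\qquad i=1,2. \tag{1}
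$$
Inverting $-\Delta$ turns (1) into a fixed point equation in the space $\mathcal H$ of mean-zero pairs in $H^1(M)$. For
$$\rho\in(4\pi m,4\pi(m+1))\times(4\pi k,4\pi(k+1))$$
the solutions are bounded. The Leray–Schauder degree on a large ball is then a number $d_{m,k}$, independent of $\rho$ and of the weights. We reprove these facts below.

**Theorem 1** (Lee–Li–Wei–Yang–Zhang [LLWYZ]).
$$
D(x,y):=\sum_{m,k\ge0}d_{m,k}x^my^k=(1-x)^{\chi-1}(1-y)^{\chi-1}(1-xy)^{\chi}.
$$

### Previous work

Y. Y. Li [Li] introduced the degree of the scalar mean field equation, and Chen and Lin [CL] computed it. For (1), the possible local masses at a blow-up point were found by Jost, Lin and Wang [JLW]; see also [LWZ]. The a priori bound is proved in [BaM, LWYZ]. Malchiodi and Ruiz [MR] found the parity of $d_{k,k}$. Lee, Lin, Wei and Yang [LLWY] computed $d_{1,k}$.

Theorem 1 was first proved in [LLWYZ] by crossing the walls $\rho_1=4\pi m$. That proof uses shadow systems, an analysis of collisions, the construction of all bubbling families, and their Morse indices.

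Hu, Wang and Zhang [HWZ, Corollary 1.4] have since obtained it as a case of a theorem allowing singular sources and boundary. They identify an alternating sum of four neighbouring degrees with the degree of a problem whose normalizing constants are fixed and small. They factor this degree over disks, and then add up these differences together with scalar terms on the axes [HWZ, §1.3]. In that generality, their compactness and localization arguments take more than thirty pages.

### What is new

We keep two ideas of [HWZ]: small fixed constants, and factorization over disks. The proof is simpler in the following respects.

1. **No bubbling analysis is needed.** Both earlier proofs rest on the classification of local masses. The standard proof of that classification uses bubble selection and the classification of entire solutions. We derive it from a quadratic and a cubic integral identity (§5).
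2. **No wall is crossed.** One explicit homotopy gives $d_{m,k}$ itself. Degree differences and the scalar equation do not appear.
3. **One identity both localizes the problem and evaluates the local factor.** This is identity (3). Its signs at a maximum and at a minimum of the weight force the factor to be $(1-x)(1-y)(1-xy)$. The only nonzero index we compute directly is that of a constant map.

The degree argument works in any rank. In §6 it gives the formula for SU(ℓ+1), which to our knowledge is new for $\ell\ge3$.

Several ingredients have familiar sources. The small-mass estimate is that of Brezis and Merle [BM]. The weight $e^{T\varphi}$ recalls Witten's deformation [W], and the symmetrization in (3) is standard in vortex dynamics [S]. The cubic identity is an integrated form of the cubic $W$-invariant. That invariant appears in [LLWYZ], and Nie [N] used such invariants to classify local masses when the weights are constant. The argument in §6 parallels the Casimir proof of Weyl's denominator formula [K].

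## 2. Densities and compactness

All maps below are continuous and send bounded sets to relatively compact sets. Suppose $V$ is open and the fixed points of $\Phi$ in $V$ form a compact set. Then $\operatorname{ind}(\Phi,V)$ denotes the degree of $I-\Phi$ on a small neighbourhood of that set. We use the standard properties of this index [Gr]: additivity, homotopy invariance, the product rule, and commutativity ($\Phi\circ\Phi'$ and $\Phi'\circ\Phi$ have the same index). In particular, restriction to a closed subspace containing the range preserves the index.

Let $G$ be the mean-zero Green function with $-\Delta G(\cdot,p)=4\pi(\delta_p-1)$. In an isothermal coordinate, $G(z,\zeta)+2\log|z-\zeta|$ is smooth. A *kernel* is a function $K=G+R$, with $R$ smooth and symmetric on $M\times M$. It acts as a compact integral operator from $L^2$ to $C^0$.

Let $E=L^2(M;\mathbb R^2)$. For $f\in E$ write $|f|=|f_1|+|f_2|$, and call $\int f\in\mathbb R^2$ the *mass* of $f$. We study the equation
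$$
f_i=\lambda_ih_ie^{u_i},\qquad u=AKf, \tag{2}
$$
where $\lambda_i>0$ are constants and $h_i\ge0$ are smooth and not identically zero. Solutions are smooth by elliptic regularity. Put
$$
q(\sigma)=\sigma_1^2-\sigma_1\sigma_2+\sigma_2^2-\sigma_1-\sigma_2 .
$$

**Lemma 2.** *Let $f^\nu$ solve (2) with data $G+R^\nu$, $h^\nu$, $\lambda^\nu$. Suppose that $R^\nu\to R$ and $h_i^\nu\to h_i\not\equiv0$ smoothly, and that $f^\nu\rightharpoonup\mu$ as measures. Let $S$ be the finite set of points where $\mu_1+\mu_2$ has an atom of size at least $1/4$. Assume that $h_1h_2>0$ on $S$.*

- **(a)** *The $\lambda^\nu$ are bounded, and the $u^\nu$ are locally bounded on $M\setminus S$.*
- **(b)** *For $p\in S$, $\ \mu(\{p\})\in\{(1,0),(0,1),(2,1),(1,2),(2,2)\}$.*
- **(c)** *If $\lambda_i^\nu\to0$, then $\mu_i(M)\in\mathbb Z$.*
- **(d)** *If both $\lambda_i^\nu$ stay away from zero, then the $f^\nu$ are uniformly bounded.*

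*Proof.* (a) The $u^\nu$ are bounded in $L^1$. Hence Jensen's inequality on a disk where $h_i>0$ bounds $\lambda_i^\nu$.

If $p\notin S$, take a small coordinate disk $B$ about $p$ with $\int_B|f^\nu|\le\kappa<1/4$ for large $\nu$. On a smaller disk,
$$
2|u_i^\nu(z)|\le C+8\int_B\log\frac1{|z-\zeta|}\,|f^\nu(\zeta)| .
$$
By Jensen's inequality, $e^{2|u_i^\nu|}$ is at most a constant times an average of the functions $|z-\zeta|^{-8\kappa}$. Since $8\kappa<2$, the $f^\nu$ are bounded in $L^2$ near $p$. Thus the $u^\nu$ are bounded on a still smaller disk.

(b) This is the local mass theorem of [JLW, LWZ]. We prove it in §5, using only the argument for (a).

(c) By (a), $\mu_i$ is supported on $S$. Apply (b).

(d) By (a), it suffices to show that $S$ is empty. If $p\in S$, then (b) gives an index $i$ with $\gamma:=(A\mu(\{p\}))_i\ge2$. Let $\bar u(\varepsilon)$ be the limit, as $\nu\to\infty$, of the mean of $u_i^\nu$ over the disk of radius $\varepsilon$ about $p$.

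The mean of $K(\cdot,p')$ over this disk is continuous in $p'$. After division by $2\log(1/\varepsilon)$ it is uniformly bounded. As $\varepsilon\to0$, this quotient tends to $1$ if $p'=p$ and to $0$ otherwise. Dominated convergence gives
$$\bar u(\varepsilon)=(2\gamma+o(1))\log(1/\varepsilon).$$
But $e^{u_i^\nu}\le Cf_i^\nu$ near $p$. So Jensen's inequality gives $\bar u(\varepsilon)\le2\log(1/\varepsilon)+C$, a contradiction. ∎

For positive nonintegers $r_1,r_2$, define $\Psi_r:E\to E$ by
$$
\Psi_r(f)_i=\frac{r_ih_ie^{u_i}}{\int h_ie^{u_i}},\qquad u=AKf .
$$
Its fixed points are the solutions of (2) with mass $r$.

Take $K=G$ and positive weights. By (c), the constants $\lambda_i$ of these fixed points stay away from zero. By (d), the fixed points are bounded. Both statements hold uniformly along segments of positive weights and of parameters $r\in(m,m+1)\times(k,k+1)$.

Moreover, $\Psi_r$ is the composition of $AG:E\to\mathcal H$ with the map $u\mapsto(r_ih_ie^{u_i}/\int h_ie^{u_i})_i$. The latter is continuous and compact from $\mathcal H$ to $E$ by the Moser–Trudinger inequality. The composition in the other order is the fixed point map of (1) with $\rho=4\pi r$. So $d_{m,k}$ is well defined, and
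$$
d_{m,k}=\operatorname{ind}(\Psi_r,E)\qquad\text{for }K=G\text{ and any positive weights.}
$$

## 3. A Morse weight and one identity

Fix an integer $N\ge2$. We prove Theorem 1 in the ring $\mathbb Z[x,y]/(x^N,y^N)$, which suffices. In §§3–4, a *solution* means a solution of (2), for any $\lambda_1,\lambda_2>0$, with $\int f_i\le N$ for both $i$.

Let $\varphi$ be a Morse function on $M$ with $n_0$ minima, $n_1$ saddles and $n_2$ maxima. Put $n=n_0+n_1+n_2$, and recall that $n_0-n_1+n_2=\chi$.

Compose $\varphi$ with a diffeomorphism that matches its Morse charts with isothermal charts. Then dilate the charts and multiply $\varphi$ by a constant. In this way each critical point $p$ gets an isothermal disk $B_p=\{|z|\le2\}$, these disks are disjoint, and near $B_p$
$$
\varphi=\varphi(p)+\tfrac12(\epsilon_1z_1^2+\epsilon_2z_2^2),\qquad(\epsilon_1,\epsilon_2)\in\{(1,1),(1,-1),(-1,-1)\}.
$$

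Using partitions of unity, choose the following smooth objects:

- a function $w>0$ with $w\,dV_g=dz_1dz_2$ on each $B_p$;
- a vector field $X$, equal to $(\epsilon_1z_1,\epsilon_2z_2)$ on each $B_p$, such that $\psi:=X\varphi\ge1$ outside the disks (on the disks, $\psi=|z|^2$);
- a symmetric $R$ such that $G+R$ equals $-2\log|z-\zeta|$ on each $B_p\times B_p$ and vanishes on $B_p\times B_{p'}$ for $p\ne p'$.

Fix a smooth nonincreasing function $\eta$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\theta_p=\eta(|z|)$ on $B_p$, extended by zero. We take
$$h_1=h_2=h=\theta\,w\,e^{T\varphi},$$
with $T$ large, and consider the following problems:
$$
\begin{aligned}
\mathcal P_t:&\quad K=G+tR,\quad \theta=1-t+t\textstyle\sum_p\theta_p&&(0\le t\le1),\\
\mathcal Q_p:&\quad K=G+R,\quad \theta=\theta_p&&(p\text{ critical}).
\end{aligned}
$$
Thus $\mathcal P_0$ is the original system, and $\mathcal P_1$ consists of the uncoupled disk problems $\mathcal Q_p$. In every case $\theta=1$ on $\{\psi<1\}$.

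For a solution of any of these problems,
$$
\operatorname{div}(f_iX)=f_i\Big(T\psi+\frac{\operatorname{div}(wX)}{w}+Xu_i\Big)+\lambda_iwe^{T\varphi+u_i}X\theta .
$$
Integrate, sum over $i$, and use the symmetry of $A$ and $K$. This gives
$$
T\int\psi|f|+\mathcal E=-\int\frac{\operatorname{div}(wX)}{w}|f|-\frac12\sum_{i,j}a_{ij}\iint K_X(\xi,\xi')f_i(\xi)f_j(\xi'), \tag{3}
$$
where
$$
K_X=(X_\xi+X_{\xi'})K,\qquad \mathcal E=\sum_i\lambda_i\int we^{T\varphi+u_i}X\theta .
$$

The function $K_X$ is bounded. Indeed, the logarithm contributes $-2(X(z)-X(\zeta))\cdot(z-\zeta)/|z-\zeta|^2$, and $X$ is Lipschitz. Hence
$$
T\int\psi|f|+\mathcal E\le C_0, \tag{4}
$$
with $C_0$ independent of $T$, of $\lambda_1,\lambda_2$, and of the problem. Put $\delta=1/(8n)$, and **fix any $T>C_0/\delta$.**

Now consider $\mathcal Q_p$ at a minimum or a maximum. On the support of $f$ we have $X=\pm z$, $\operatorname{div}(wX)/w=\pm2$ and $K_X=\mp2$. So (3) reads
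$$
T\int\psi|f|+\mathcal E=
\begin{cases}
\phantom{-}2q(\int f)&\text{at a minimum,}\\
-2q(\int f)&\text{at a maximum.}
\end{cases} \tag{5}
$$
Finally, $X\theta=0$ for $\mathcal P_0$, and $X\theta_p=-|z|\eta'(|z|)\ge0$ at a maximum. Therefore
$$
\mathcal E\ge0\quad\text{for }\mathcal P_0,\text{ and for }\mathcal Q_p\text{ when }p\text{ is a maximum.} \tag{6}
$$

## 4. Proof of Theorem 1

### Step 1. A counting series for each problem

For $\alpha\in\{0,\dots,N-1\}^2$, define open subsets of $E$ by
$$
U=\Big\{\int\psi|f|<\tfrac18\Big\},\qquad U_\alpha=\Big\{f\in U:\ \Big|\int f_i-\alpha_i\Big|<\tfrac12\ \text{ for }i=1,2\Big\}.
$$
Lemma 2 applies to a subsequence of any sequence of solutions in $\overline U$. Indeed, an atom of size at least $1/4$ must lie in $\{\psi\le1/2\}$, where the weight is positive.

Let $\Phi_\lambda(f)_i=\lambda he^{u_i}$. Its fixed points solve (2) with $\lambda_1=\lambda_2=\lambda$. Since $X\theta$ is supported in $\{\psi\ge1\}$, parts (a) and (c) of Lemma 2 show that such solutions in $\overline U$ satisfy
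$$
\mathcal E\to0\quad\text{and}\quad\operatorname{dist}\Big(\int f,\mathbb Z^2\Big)\to0\qquad\text{as }\lambda\to0, \tag{7}
$$
uniformly over all our problems. By (4), for small $\lambda$ they therefore satisfy
$$
\int\psi|f|<\delta,\qquad\operatorname{dist}\Big(\int f_i,\mathbb Z\Big)<\delta . \tag{8}
$$

Thus $\Phi_\lambda$ has no fixed point on $\partial U_\alpha$. By Lemma 2(d), its fixed points in $U_\alpha$ are bounded while $\lambda$ stays away from zero. Hence
$$
c_\alpha=\operatorname{ind}(\Phi_\lambda,U_\alpha),\qquad Z=\sum_\alpha c_\alpha x^{\alpha_1}y^{\alpha_2}
$$
are defined and independent of small $\lambda>0$. For the same reasons, $Z(\mathcal P_t)$ is independent of $t$.

The fixed points in $U_{(0,0)}$ have $\int|f|<2\delta<1/4$. By Lemma 2(a), they remain bounded as $\lambda\to0$. Since $\Phi_0=0$, we get $c_{(0,0)}=1$. In particular, each $Z$ is invertible.

### Step 2. The series gives the degree

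*Claim.* For the problems in (6), and for $r\in\alpha+(0,1)^2$,
$$
\operatorname{ind}(\Psi_r,E)=\sum_{\beta\le\alpha}c_\beta . \tag{9}
$$
Here $\beta\le\alpha$ is meant componentwise. Equivalently, these indices are the coefficients of $Z/((1-x)(1-y))$.

By (4) and (6), every solution lies in $U$, so Lemma 2 applies. By its part (c), for all sufficiently small $\lambda$ and each $i$,
$$
\text{every solution with }\textstyle\int f_i=r_i\text{ has }\lambda_i>\lambda. \tag{10}
$$
Consider the homotopy
$$
H_\tau(f)_i=\frac{r_i\,he^{u_i}}{\max\{\tau r_i,\ \int he^{u_i}\}},\qquad0\le\tau\le1/\lambda,
$$
which starts at $H_0=\Psi_r$. A fixed point is a solution with $\lambda_i\le1/\tau$ and $\int f_i\le r_i$. For each $i$, at least one of these two inequalities is an equality. By (10), in either case $\lambda_i\ge\lambda$. So Lemma 2(d) bounds all fixed points of the homotopy.

At $\tau=1/\lambda$, (10) forces $\int f_i<r_i$, that is, $\lambda\int he^{u_i}<r_i$. Thus $H_{1/\lambda}$ coincides with $\Phi_\lambda$ near its fixed points. These are exactly the fixed points of $\Phi_\lambda$ with $\int f_i<r_i$ for both $i$. By (7), for small $\lambda$ they are the fixed points in the sets $U_\beta$ with $\beta\le\alpha$. This proves (9).

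In particular,
$$
(1-x)(1-y)D=Z(\mathcal P_0)=Z(\mathcal P_1).
$$

### Step 3. Factorization

For $\mathcal P_1$, the map $\Phi_\lambda$ takes values in $\prod_pL^2(B_p;\mathbb R^2)$. On this subspace it is the product of the maps $\Phi_\lambda$ of the problems $\mathcal Q_p$.

Apply (8) on each disk, and recall that $n\delta=1/8$. A fixed point $(f^p)_p$ then lies in $U_\alpha$ if and only if $f^p\in U_{\beta_p}$ for some indices $\beta_p$ with $\sum_p\beta_p=\alpha$. Additivity and the product rule give
$$Z(\mathcal P_1)=\prod_pZ(\mathcal Q_p).$$

In terms of the Euclidean density $F=f/w$, the map for $\mathcal Q_p$ is
$$
F\longmapsto\Big(\lambda e^{T\varphi(p)}\,\eta(|z|)\exp\Big[\tfrac T2(\epsilon_1z_1^2+\epsilon_2z_2^2)-2\sum_ja_{ij}\log|\cdot|*F_j\Big]\Big)_i ,
$$
and $U$ becomes $\{\int|z|^2|F|<1/8\}$. The factor $e^{T\varphi(p)}$ only rescales $\lambda$. So for our fixed $T$, the series $Z(\mathcal Q_p)$ depends only on the type of $p$. Hence
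$$
(1-x)(1-y)D=Z_{\min}^{\,n_0}\,Z_{\rm sad}^{\,n_1}\,Z_{\max}^{\,n_2}.
$$

The left side does not depend on $\varphi$. We may insert into $\varphi$ a cancelling minimum and saddle, or a cancelling saddle and maximum. Take $T$ large enough for all three Morse functions. Comparing the three formulas gives $Z_{\min}Z_{\rm sad}=1=Z_{\rm sad}Z_{\max}$. Therefore
$$
Z_{\min}=Z_{\max}=:W,\qquad(1-x)(1-y)D=W^{\chi}. \tag{11}
$$

### Step 4. Two signs determine $W$

**At a maximum**, (5) and (6) show that every solution has $q(\int f)\le0$. So $\Psi_r$ has no fixed point when $q(r)>0$. By (9), the coefficient of $W/((1-x)(1-y))$ at $\alpha$ vanishes unless $q\le0$ on the whole square $\alpha+[0,1]^2$. Now
$$
2q(\sigma)+2=(\sigma_1-\sigma_2)^2+(\sigma_1-1)^2+(\sigma_2-1)^2 .
$$
So the lattice points with $q\le0$ are $(0,0)$, $(1,0)$, $(0,1)$, $(1,1)$, $(2,1)$, $(1,2)$ and $(2,2)$. Only the squares with $\alpha=(0,0)$ and $\alpha=(1,1)$ qualify. Thus, for some integer $c$,
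$$
W=(1-x)(1-y)(1+c\,xy).
$$

**At a minimum**, (5) gives $2q(\int f)\ge\mathcal E$. If $c_\alpha\ne0$, then $\Phi_\lambda$ has a fixed point in $U_\alpha$ for every small $\lambda$. Letting $\lambda\to0$ and using (7) gives $q(\alpha)\ge0$. Since $q(1,1)=-1$, the coefficient of $xy$ in $W$ is zero.

That coefficient is $1+c$. Hence
$$W=(1-x)(1-y)(1-xy),$$
and (11) is Theorem 1. ∎

## 5. The local masses

We now prove Lemma 2(b). Fix $p\in S$ and put $\sigma=\mu(\{p\})$. Work in a small isothermal disk $B$ centred at $p$, and write densities with respect to Lebesgue measure. We suppress the index $\nu$ and write $\partial=\partial/\partial z$.

**Rescaling.** By (2),
$$
\partial\log f_i(z)=-\sum_ja_{ij}\int_B\frac{f_j(\zeta)}{z-\zeta}+\omega_i(z), \tag{12}
$$
where $\omega_i$ is bounded in $C^1$ near $0$. Choose $\varepsilon_\nu\to0$ so slowly that $\varepsilon_\nu^2f(\varepsilon_\nu z)$ converges to $\sigma\delta_0$ against all functions in $C_c(\mathbb C)$. Call these rescaled densities $f$ again. They satisfy (12) with $B/\varepsilon_\nu$ in place of $B$, and now $\omega_i\to0$ in $C^1_{\rm loc}(\mathbb C)$.

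On a disk $B'\Subset\mathbb C\setminus\{0\}$, (12) says that
$$
f_i=\lambda_i'h_i'e^{u_i'},\qquad u'=-2A\int_{B'}\log|z-\zeta|\,f(\zeta),
$$
with constants $\lambda_i'$ and with $\log h_i'$ bounded in $C^1_{\rm loc}(B')$. The mass in $B'$ tends to zero. So the proof of Lemma 2(a) bounds $u'$ and $f$ locally in $B'$, and hence also $\nabla u'$. The vanishing of the mass then forces $\lambda_i'\to0$. Thus $f\to0$ in $C^1_{\rm loc}(\mathbb C\setminus\{0\})$.

Put
$$
F_i=\eta(|z|)f_i,\qquad P_i(z)=\int\frac{F_i(\zeta)}{z-\zeta},\qquad m_i=\int F_i\to\sigma_i .
$$
The densities $(1-\eta)f_j$ have bounded mass and tend to zero in $C^1_{\rm loc}(\mathbb C)$. Their contribution to (12) therefore tends to zero in $C^1$ on $\{|z|\le2\}$. So, for $\{i,j\}=\{1,2\}$,
$$
\partial F_i=F_i(P_j-2P_i)+g_i,\qquad g_i=b_iF_i+f_i\,\partial\eta . \tag{13}
$$
Here $b_i\to0$ in $C^1$ on $\{|z|\le2\}$, and $f_i\,\partial\eta\to0$ uniformly. In particular, $g_i\to0$ in $L^1$.

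**The quadratic identity.** Multiply (13) by a $C^1$ function $\phi$, integrate, and symmetrize the term $2\int\phi F_iP_i$. This gives
$$
\int\phi F_iP_j=\iint\frac{\phi(z)-\phi(\zeta)}{z-\zeta}F_i(z)F_i(\zeta)-\int F_i\,\partial\phi-\int\phi g_i . \tag{14}
$$
Taking $\phi=z$, we find
$$J_i:=\int zF_iP_j\longrightarrow\sigma_i^2-\sigma_i.$$
Directly from the definitions, $J_1+J_2=m_1m_2$. Hence $q(\sigma)=0$.

**The cubic identity.** Taking $\phi=z^2b_i$ in (14) shows that $\int z^2b_iF_iP_j\to0$. Since $P_j$ is bounded in $L^1_{\rm loc}$, it follows that $\int z^2g_iP_j\to0$. So multiplying (13) by $z^2P_j$ gives
$$
L_i:=\int z^2P_j\,\partial F_i=\int z^2F_iP_j(P_j-2P_i)+o(1).
$$
We evaluate $L_1-L_2$ in two ways. First, Lagrange's identity
$$
\frac{a^2}{(a-b)(a-c)}+\frac{b^2}{(b-a)(b-c)}+\frac{c^2}{(c-a)(c-b)}=1,
$$
integrated against $F_i(a)F_i(b)F_j(c)$, gives $\int z^2(2F_iP_iP_j+F_jP_i^2)=m_i^2m_j$. Therefore
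$$L_1-L_2=m_1m_2(m_2-m_1)+o(1).$$

Second, integration by parts gives
$$
L_1-L_2=\iint\frac{(z^2\partial_z+\zeta^2\partial_\zeta)\,[F_1(z)F_2(\zeta)]}{z-\zeta}
=-\iint\frac{z+\zeta}{z-\zeta}F_1(z)F_2(\zeta)=J_2-J_1 .
$$
The boundary term on $|z-\zeta|=s$ is $O(s)$, because $z^2-\zeta^2=O(s)$ there.

In the limit, $\sigma_1\sigma_2(\sigma_2-\sigma_1)=(\sigma_2-\sigma_1)(\sigma_1+\sigma_2-1)$. Equivalently,
$$
(\sigma_1-\sigma_2)(\sigma_1-1)(\sigma_2-1)=0 .
$$
These three lines meet the ellipse $q=0$ exactly at the origin and at the five points listed in Lemma 2(b). Since $\sigma\ne0$, the lemma is proved. ∎

## 6. Higher rank

This section is not needed for Theorem 1. Let $A$ now be the Cartan matrix of SU(ℓ+1), and consider (1) with $\ell$ components. For $\alpha\in\mathbb Z_{\ge0}^\ell$, let $d_\alpha$ be its degree when $\rho/4\pi\in\alpha+(0,1)^\ell$.

**Theorem 3.**
$$
\sum_\alpha d_\alpha x^\alpha=\prod_{i=1}^\ell(1-x_i)^{-1}\prod_{1\le i\le j\le\ell}(1-x_ix_{i+1}\cdots x_j)^{\chi}.
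$$

*Proof.* Put $q(\sigma)=\frac12\sigma\cdot A\sigma-\sum_i\sigma_i$. In place of §5 we use the following result ([LYZ, Theorem 1.5] and [LWZ, Proposition 3.1]).

> Let $-\Delta v_i^\nu=\sum_ja_{ij}H_j^\nu e^{v_j^\nu}$ in a disk centred at $0$. Assume that $\|\log H_i^\nu\|_{C^3}$, $\int H_i^\nu e^{v_i^\nu}$ and the boundary oscillation of $v_i^\nu$ are bounded. Assume also that $v_i^\nu$ is locally bounded above away from $0$. Then the atom $\sigma$ at $0$ of any weak limit of $(H_i^\nu e^{v_i^\nu}/4\pi)_i$ satisfies $\sigma\in\mathbb Z^\ell$ and $q(\sigma)=0$.

By Lemma 2(a), this applies near each $p\in S$ to $v_i=\log\lambda_i-2\sum_ja_{ij}\int_B\log|z-\zeta|f_j(\zeta)$. It replaces Lemma 2(b). Since $2q(\sigma)=\sum_i\sigma_i((A\sigma)_i-2)$, we also have
$$
\sigma\ge0,\quad\sigma\ne0,\quad q(\sigma)=0\quad\Longrightarrow\quad(A\sigma)_i\ge2\ \text{ for some }i. \tag{15}
$$
Integrality and (15) are all that Lemma 2(c) and (d) use. With $\delta=1/(8\ell n)$, §3 and Steps 1–3 are unchanged. They give
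$$\prod_i(1-x_i)\sum_\alpha d_\alpha x^\alpha=W^\chi\quad\text{modulo }(x_1^N,\dots,x_\ell^N).$$

By (5)–(7), the exponents of $W$ satisfy $q\le0$ (from a maximum) and $q\ge0$ (from a minimum). As in Step 4, the exponents of $W/\prod_i(1-x_i)$ lie in the bounded set $\{q\le0\}$. So for large $N$, $W$ is a polynomial with three properties:

- its constant term is $1$;
- its exponents lie on $\{q=0\}$;
- it is divisible by every $1-x_i$.

At most one polynomial has these properties. Otherwise, take an exponent $\beta\ne0$ of least total degree in the difference of two of them, and choose $i$ by (15). We have
$$q(\beta+te_i)=t\,\big(t+(A\beta)_i-1\big),$$
so the only other zero of $q$ on this line has $t<0$. By minimality, $\beta$ is the only exponent of the difference on the line. But divisibility by $1-x_i$ means that the coefficients on the line sum to zero, a contradiction.

Finally, $\prod_{i\le j}(1-x_i\cdots x_j)$ has the three properties. Only the second needs checking. Put $x_i=t_i/t_{i-1}$ and $\varrho=(\ell,\ell-1,\dots,0)$. The product becomes $t^{-\varrho}\prod_{a<b}(t_a-t_b)$. By the Vandermonde expansion, each of its monomials $x^\beta=t^v$ has $\varrho+v$ a permutation of $\varrho$. Hence $2q(\beta)=|\varrho+v|^2-|\varrho|^2=0$. ∎

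For $\ell=1$, Theorem 3 is the formula of Chen and Lin [CL].
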